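\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ms}{\mathbb{M}^{n\times n}_{sym}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\jj}{\mathfrak{j}}
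\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\restr}{\mathbin{\llcorner}}

\title[Fine structure of generalized bounded deformation]{Fine structure of generalized bounded deformation\\ in Euclidean and non-Euclidean settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every function in the space $GBD_F$ of Almi and Tasso agrees with a function of locally bounded deformation outside a set of arbitrarily small $(n-1)$-dimensional Hausdorff content. We deduce slicing formulas for the absolutely continuous, jump, and Cantor parts of the derivative. They hold for every quadratic field $F$, without the Rigid Interpolation condition, and for every curvilinear projection. We further show that $n(n+1)/2$ families of curves suffice to characterize the space locally, and that its elements are approximately differentiable almost everywhere. For $F=0$ the last fact answers an open question on the space $GBD$ of Dal Maso. The structure theorem extends to one-forms on any Riemannian manifold.
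\end{abstract}

\maketitle

\section{Introduction}

Variational models of brittle fracture in linearized elasticity involve energies such as
\[
\int_\Om |e(u)|^2\,\di x+\HH^{n-1}(J_u)\,,
\]
which control neither the displacement $u$ nor its jump $[u]$ in $L^1$. The space $BD$ \cite{ACDM,Temam} is therefore too small for their study. Its place is taken by the space $GBD$ of Dal Maso \cite{DM}, which is defined through the restrictions of $u\cdot\xi$ to the lines parallel to $\xi$.

On a curved body lines have to be replaced by geodesics. To this end Almi and Tasso \cite{AT1,AT2} considered a smooth field $F(x,\zeta)$, quadratic in $\zeta$, and \emph{curvilinear projections}, that is, foliations by solutions $t\mapsto\varphi(y,t)$ of $\ddot\gamma=F(\gamma,\dot\gamma)$. They defined the space $GBD_F(\Om)$ by a bound on the truncated variation of the slices
\[
\hat u_y(t):=u(\varphi(y,t))\cdot\dot\varphi(y,t)\,.
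\]
The two main results of \cite{AT2} concern transversal families of curvilinear projections indexed by $\xi\in\Sn$. The first one \cite[Theorem~6.6]{AT2} relates the jumps of the slices to $J_u$, provided that $F$ satisfies a \emph{Rigid Interpolation} condition (see Remark~\ref{r:RI}). The second one \cite[Theorem~6.9]{AT2} produces a curvilinear approximate symmetric gradient $e(u)\in L^1$ and identifies $\nabla\hat u_y$ with $e(u)\dot\varphi\cdot\dot\varphi$ for almost every $\xi$. For the remaining $\xi$ only an inequality is obtained, and the Cantor part of the slices is not described.

More is known for $F=0$ and parallel lines. Dal Maso and Donati \cite{DMD} constructed a matrix-valued Cantor part for $u\in GBD$. Chambolle and Crismale \cite{CC2} proved that $GBD$ is characterized by slicing in the directions $e_i$ and $e_i+e_k$, where $(e_i)$ is a basis. Both proofs use lattices generated by the slicing directions, which have no counterpart for curves. Even in the Euclidean case, the existence of an approximate gradient for every $GBD$ function is recorded as an open question in \cite[Section~1]{DMD}.

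In this paper we reduce the fine structure of $GBD_F(\Om)$ to that of $BD$. The key result is Theorem~\ref{t:lusin}: if $u\in GBD_F(\Om)$ and $\varepsilon>0$, there exist $v\in BD_{loc}(\Om)$ and balls $\B_{s_l}(z_l)$ such that
\begin{equation}\label{e:intro}
u=v\quad\text{a.e. in }\Om\setminus\bigcup_l\B_{s_l}(z_l)\,,\qquad \sum_l s_l^{n-1}<\varepsilon\,.
\end{equation}
The balls have small image under any Lipschitz projection. Hence almost every slice of $u$ is, in its entirety, a slice of a $BD_{loc}$ function. For every quadratic $F$ this has the following consequences (Theorems~\ref{t:structure} and~\ref{t:char}).
\begin{itemize}
\item Every $u\in GBD_F(\Om)$ is approximately differentiable a.e.\ in $\Om$.
\item For \emph{every} curvilinear projection, with velocity field $X$, and for a.e.\ $y$,
\[
\nabla\hat u_y=(e(u)X\cdot X)(\varphi(y,\cdot))\,,\qquad J_{\hat u_y}=\{x\in J_u:[u](x)\cdot X(x)\ne0\}_y\,.
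\]
Analogous formulas hold along arbitrary smooth foliations by curves.
\item The Cantor parts of all slices come from one matrix-valued measure $E^cu$. It does not charge the approximate discontinuity set, and its polar is a symmetric tensor product. The least measure allowed in the definition of $GBD_F(\Om)$ is explicit in terms of $e(u)$, $E^cu$, $[u]$, and $\nu_u$.
\item Membership in $GBD_F(\Om)$ can be tested on any finite set of curvilinear projections for which the matrices $X_i\otimes X_i$ uniformly span $\Ms$. For $F=0$ this extends the characterization in \cite{CC2} to all finite sets of directions for which it can hold (Remark~\ref{r:sharp}).
\end{itemize}
The Riemannian version is Theorem~\ref{t:M}.

The closest precedent for \eqref{e:intro} is the theorem of Cagnetti, Chambolle, and Scardia \cite{CCS}, by which a function in $GSBD^p$, $p>1$, with small jump set agrees with a Sobolev function outside a set of small perimeter. As in \cite{CCI,CCS}, we glue rigid motions on a Whitney-type covering, and we select the good set with a maximal function, as in Lipschitz truncation \cite{AF}. However, the Korn--Poincar\'e inequalities for small jump sets of \cite{CCF,CC1} use straight segments in all directions, while the one in \cite{AT1} requires Rigid Interpolation. We replace them with Proposition~\ref{p:rigidity}, which needs only finitely many foliations and rests on a nonlinear Loomis--Whitney inequality. It compares $u$ with \emph{Euclidean} rigid motions, at the price of a lower order error that is absorbed on small balls. In particular, no Killing fields are needed.

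\subsection*{Outlook.}
Theorem~\ref{t:lusin} transfers to $GBD_F(\Om)$ any statement on the approximate limits of $BD$ functions which holds $\HH^{n-1}$-a.e. It is a qualitative result: we do not claim a bound on $|Ev|$ in terms of the energy of $u$ alone. Compactness and lower semicontinuity in $GBD_F(\Om)$, proposed as further problems in \cite{AT2}, are not treated here.

\subsection*{Plan of the paper.}
Section~\ref{s:prel} collects the facts on $BD$ that we use, and Section~\ref{s:space} contains the definitions. The rigidity estimate and the approximation \eqref{e:intro} are proved in Sections~\ref{s:rig} and~\ref{s:lusin}, respectively. The structure theorems are the subject of Section~\ref{s:structure}.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Basic notation}
Throughout the paper $n\ge2$ and $\Om\subseteq\R^n$ is open. We write $|A|$ for the Lebesgue measure of a subset of $\R^n$ or of $\R^{n-1}$, and $\B_r:=\B_r(0)$. The Hausdorff content is
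\[
\HH^{n-1}_\infty(A):=\inf\Big\{\sum_l s_l^{n-1}:A\subseteq\bigcup_l\B_{s_l}(z_l)\Big\}\,.
\]
It has the same null sets as $\HH^{n-1}$. By \emph{rectifiable} we mean countably $\HH^{n-1}$-rectifiable. The space $\Ms$ carries the operator norm, so that $p\odot q:=\frac12(p\otimes q+q\otimes p)$ satisfies $|p\odot q|\ge\frac12|p||q|$. We denote by $\RR$ the space of rigid motions, that is, of affine maps with skew-symmetric gradient. If $a$ is affine, $\B$ is a ball, and $A\subseteq\B$ has measure at least $\alpha|\B|$, then
\begin{equation}\label{e:affine}
\|a\|_{L^\infty(\B)}\le \frac{C(n,\alpha)}{|A|}\int_A|a|\,\di x\,.
\end{equation}
This holds because $|\{|a|<s\|a\|_{L^\infty(\B)}\}\cap\B|\le C(n)s|\B|$ for $s>0$.

Measurable functions are identified with Borel representatives. We denote by $S_u$ the set where $u$ has no finite approximate limit. The jump set $J_u\subseteq S_u$ consists of the points where $u$ has distinct approximate limits $u^\pm$ on the two sides of a hyperplane with unit normal $\nu_u$, and $[u]:=u^+-u^-$. The jump set of any measurable function is rectifiable (apply \cite{DelNin} to the arctangent of its components). For a $BV_{loc}$ function $f$ of one variable, $\nabla f\,\LL^1$ and $\D^cf$ are the absolutely continuous and Cantor parts of $\D f$, and $J^R_f:=\{t\in J_f:|[f](t)|\ge R\}$.

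\subsection{Functions of bounded deformation}
We write $Ev$ for the distributional symmetric gradient. The following facts hold for $v\in BD_{loc}(\Om)$.
\begin{itemize}
\item[(B.1)] For every ball $\B\Subset\Om$ there is $a\in\RR$ with $\|v-a\|_{L^{n/(n-1)}(\B)}\le C(n)|Ev|(\B)$. Moreover, $BD(\B)$ embeds compactly into $L^1(\B;\R^n)$ \cite[Chapter~II]{Temam}.
\item[(B.2)] The function $v$ is approximately differentiable a.e., $\nu_v$ is $\HH^{n-1}$-a.e.\ normal to $J_v$, and
\[
Ev=\tilde e(v)\LL^n+E^cv+[v]\odot\nu_v\,\HH^{n-1}\restr J_v\,.
\]
Here $\tilde e(v)$ is the symmetric part of the approximate gradient, while $E^cv$ is singular with respect to $\LL^n$ and vanishes on sets of $\sigma$-finite $\HH^{n-1}$ measure \cite{ACDM,Haj}.
\item[(B.3)] $|Ev|(S_v\setminus J_v)=0$ \cite[Theorem~6.1]{ACDM}.
\item[(B.4)] At $|E^cv|$-a.e.\ point the polar $\di E^cv/\di|E^cv|$ has the form $p\odot q$ \cite{DPR}.
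\end{itemize}
In \cite{ACDM} the sets $S_v$ and $J_v$ are defined by integral averages, which does not affect these statements. Indeed, our $S_v$ is contained in theirs. Our $J_v$ contains theirs and, by (B.1), lies in the set where $|Ev|$ has positive upper $(n-1)$-density, which exceeds their jump set by an $\HH^{n-1}$-null set \cite[Proposition~3.5]{ACDM}.

We also need Korn's inequality in the form
\begin{equation}\label{e:korn}
\min_{a\in\RR}\|w-a\|_{L^2(\B_1)}\le C(n)\|Ew\|_{H^{-1}(\B_1)}\qquad\text{for }w\in L^2(\B_1;\R^n)\,.
\end{equation}
It follows from Ne\v cas' inequality $\|f\|_{H^m}\le C(\|f\|_{H^{m-1}}+\|\D f\|_{H^{m-1}})$, valid on bounded Lipschitz domains for every integer $m$ (see \cite{Necas,AG}). The second derivatives of $w$ are combinations of first derivatives of $Ew$, so the cases $m=0,-1$ give $\|w\|_{L^2}\le C(\|w\|_{H^{-1}}+\|Ew\|_{H^{-1}})$. The compactness of the embedding of $L^2$ into $H^{-1}$ then yields \eqref{e:korn}.

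\section{The space $GBD_F(\Om)$}\label{s:space}

\subsection{Assumptions on the field $F$}
We only assume that $F\in C^\infty(\Om\times\R^n;\R^n)$ is a quadratic form in the second variable. The geodesics of a Riemannian metric correspond to $F_\ell(x,\zeta)=-\sum_{i,k}\Gamma^\ell_{ik}(x)\zeta_i\zeta_k$.

\begin{remark}\label{r:RI}
The Rigid Interpolation condition of \cite[Section~4.1]{AT2} concerns arbitrary data $w\in\R^{(n+1)\times n}$ at the vertices of a small simplex. It asks for a smooth interpolant whose curvilinear symmetric gradient is bounded by the moduli of $n(n+1)/2$ linear functions of $w$. These functions vanish on a space of dimension at least $n(n+1)/2$. As formulated, the condition thus produces as many independent solutions of the Killing equation on the simplex. For a Riemannian metric this forces constant curvature there (see \cite[Chapter~II]{Kob}). So, although the condition is stated in \cite{AT1,AT2} to hold for all metrics, a proof that avoids it is needed in the Riemannian case too. This remark is not used below.
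\end{remark}

\subsection{Parametrizations and slices}

\begin{definition}[Parametrizations and curvilinear projections]
A \emph{parametrization} of an open set $U\subseteq\Om$ is a smooth bi-Lipschitz diffeomorphism $\varphi\colon V\to U$, where $V\subseteq\R^{n-1}\times\R$ is open. Its projection, velocity field, and density are defined on $U$ by
\[
P(\varphi(y,t)):=y\,,\qquad X(\varphi(y,t)):=\partial_t\varphi(y,t)\,,\qquad\jj:=|\det\nabla\varphi^{-1}|\,.
\]
We speak of a \emph{curvilinear projection} if the curves $\varphi(y,\cdot)$ solve $\ddot\gamma=F(\gamma,\dot\gamma)$, that is, if $\nabla X\,X=F(\cdot,X)$.
\end{definition}

For a set $B$ and a function $u\colon\Om\to\R^n$ we put
\[
B_y:=\{t:(y,t)\in V,\ \varphi(y,t)\in B\}\,,\qquad\hat u_y(t):=(u\cdot X)(\varphi(y,t))\quad\text{for }t\in U_y\,.
\]
The vector $X$ spans the kernel of $\nabla P$, and the derivative of the coordinate $t$ along $X$ is $1$. Hence the coarea factor of $P$ is $\jj|X|$, and
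\begin{equation}\label{e:area}
\jj|X|\le\Lip(P)^{n-1}\,,\qquad\int_{\R^{n-1}}\sum_{t\in\Gamma_y}f(\varphi(y,t))\,\di y=\int_\Gamma f\,\jj\,|\nu\cdot X|\,\di\HH^{n-1}
\end{equation}
for every Borel function $f\ge0$ and every rectifiable Borel set $\Gamma\subseteq U$ with normal $\nu$. By mollification, every $v\in L^1_{loc}(U;\R^n)$ satisfies in the sense of distributions
\begin{equation}\label{e:leibniz}
X\cdot\D(v\cdot X)=Ev\,X\cdot X+v\cdot(\nabla X\,X)\,.
\end{equation}

Curvilinear projections exist locally in every direction (cf.\ \cite[Section~5]{AT2}). Given $x_0\in\Om$ and $\xi\in\Sn$, identify $\xi^\perp$ with $\R^{n-1}$ and let $\varphi_{\xi,x_0}(y,\cdot)$ solve the ODE with initial position $x_0+y$ and initial velocity $\xi$. The differential of $\varphi_{\xi,x_0}$ at the origin is an isometry. For every $\varepsilon>0$, its restriction to a small cylinder is therefore a curvilinear projection on a neighborhood of $x_0$ with
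\begin{equation}\label{e:standard}
X(x_0)=\xi\,,\qquad\|X\|_\infty\le1+\varepsilon\,,\qquad\Lip(P)\le1+\varepsilon\,,\qquad\jj\ge1-\varepsilon\,.
\end{equation}

\begin{definition}[Spanning families]
Parametrizations $\varphi_1,\dots,\varphi_N$ of $U$ form a \emph{spanning family} if the matrices $X_i(x)\otimes X_i(x)$ span $\Ms$ for every $x\in U$. The family is \emph{uniformly spanning} if for some $C_0>0$
\begin{equation}\label{e:span}
|A|\le C_0\max_i|AX_i(x)\cdot X_i(x)|\qquad\text{for all }A\in\Ms,\ x\in U\,.
\end{equation}
\end{definition}

A spanning family satisfies \eqref{e:span} on compact subsets of $U$. The fields $X_i$ are bounded, so choosing $A=p\odot q$ in \eqref{e:span} we find $\kappa\in(0,1]$ such that
\begin{equation}\label{e:kappa}
\max_i\,\min\{|p\cdot X_i(x)|,|q\cdot X_i(x)|\}\ge\kappa\qquad\text{for all }p,q\in\Sn\,.
\end{equation}
This is a quantitative form of the complement property from phase retrieval \cite{BCE}. Slices with respect to $\varphi_i$ will be denoted by $B^i_y$ and $\hat u^i_y$.

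\subsection{Definition of $GBD_F(\Om)$}
Let $u\colon\Om\to\R^n$ be measurable and let $\varphi$ be a parametrization of $U\subseteq\Om$. If $\hat u_y\in BV_{loc}(U_y)$ for a.e.\ $y$, we set
\[
\mu^\varphi_u(B):=\int_{\R^{n-1}}\Big(|\D\hat u_y|(B_y\setminus J^1_{\hat u_y})+\HH^0(B_y\cap J^1_{\hat u_y})\Big)\di y\qquad\text{for $B\subseteq U$ Borel}\,.
\]
Otherwise we set $\mu^\varphi_u(U):=+\infty$. For the measurability of integrands of this kind we refer to \cite[Section~3]{DM}, applied to $(u\cdot X)\circ\varphi$.

\begin{definition}[The space $GBD_F(\Om)$]\label{d:GBD}
A measurable function $u\colon\Om\to\R^n$ is in $GBD_F(\Om)$ if there is a bounded positive Radon measure $\lambda$ on $\Om$ such that
\begin{equation}\label{e:GBD}
\mu^\varphi_u\le(1\vee\|X\|_\infty)^2\,\Lip(P)^{n-1}\lambda\quad\text{on }U
\end{equation}
for every curvilinear projection on an open set $U\subseteq\Om$.
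\end{definition}

\begin{remark}
In \cite[Definition~4.8]{AT2} the first factor is $\|X\|_\infty^2$, and parametrizations are defined on cylinders. Some normalization of the speed has to be understood, since otherwise replacing $\varphi(y,t)$ with $\varphi(y,st)$ and letting $s\to0$ would give $\mu^\varphi_u=0$. These conventions do not affect our results. As a hypothesis, \eqref{e:GBD} is only used for the projections in \eqref{e:standard}, which are defined on cylinders and have $\|X\|_\infty\ge1$.
\end{remark}

Most of our results hold under the following weaker assumption, in which $F$ does not appear.
\begin{itemize}
\item[(S)] Every point of $\Om$ has an open neighborhood $U$ with a spanning family $\varphi_1,\dots,\varphi_N$ such that $\mu^{\varphi_i}_u(U)<+\infty$ for $i=1,\dots,N$.
\end{itemize}
Every $u\in GBD_F(\Om)$ satisfies (S): it suffices to take the maps $\varphi_{\xi_i,x_0}$ for $n(n+1)/2$ directions such that the matrices $\xi_i\otimes\xi_i$ span $\Ms$. The same applies to $u\in GBD(\Om)$.

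\section{A rigidity estimate for spanning families}\label{s:rig}

The goal of this section is the following statement. If $u\cdot X_i$ is almost constant along most curves of each foliation, then $u$ is close to a rigid motion on most of a ball.

\begin{proposition}\label{p:rigidity}
Let $\varphi_1,\dots,\varphi_N$ be a spanning family on $U$ and let $x_0\in U$. There exist $\theta_0,r_0\in(0,\frac14)$ and $C_1>0$, with $\B_{3r_0}(x_0)\subseteq U$, having the following property. Let $0<\theta\le\theta_0$, $x\in\B_{r_0}(x_0)$, $0<r\le\theta r_0$, and $h\ge0$. Let $u\colon\B_{2r}(x)\to\R^n$ and $g_i\colon\R^{n-1}\to\R$ be Borel functions, and let $\Sigma$ be a Borel set with $|\Sigma|\le\theta^2r^n$, such that
\begin{equation}\label{e:hyp}
|u\cdot X_i-g_i\circ P_i|\le h\quad\text{in }\B_{2r}(x)\setminus\Sigma\,,\qquad i=1,\dots,N\,.
\end{equation}
Then there is $a\in\RR$ such that
\[
\Big|\Big\{z\in\B_r(x):|u(z)-a(z)|>\theta^{-1}\big(h+C_1r\|a\|_{L^\infty(\B_r(x))}\big)\Big\}\Big|\le\theta|\B_r(x)|\,.
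\]
\end{proposition}

We first normalize the setting. In this section the constants depend only on the family and on $x_0$, and in particular not on $\theta$, $x$, or $r$. Let $\Lambda\ge1$ bound the Lipschitz constants of all $\varphi_i$ and $\varphi_i^{-1}$, and let $L:=2+4n\Lambda^2$. We replace $u$ with $u(x+r\,\cdot)$ and $\varphi_i$ with $r^{-1}(\varphi_i(\varphi_i^{-1}(x)+r\,\cdot)-x)$. This preserves $\Lambda$ and turns $X_i$ into $X_i(x+r\,\cdot)$. If $r_0$ is small, the new fields are defined on $\B_L$, where they satisfy \eqref{e:span} and \eqref{e:kappa} with uniform constants, together with
\[
\Lambda^{-1}\le|X_i|\le\Lambda\,,\qquad|\nabla X_i|\le Cr\,.
\]
Let $\Phi^i_t$ be the flow of $X_i$. For $z\in\B_2$ and $|t|\le4\Lambda$ we have $\Phi^i_t(z)\in\B_L$ and, for $r_0$ small,
\begin{equation}\label{e:convex}
0<\frac{\di^2}{\di t^2}|\Phi^i_t(z)|^2\le4\Lambda^2\,.
\end{equation}
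If $z,z'\in\B_2$ and $P_i(z)=P_i(z')$, then $z'=\Phi^i_t(z)$ with $|t|\le\Lambda|z-z'|$. By \eqref{e:convex} it follows that
\begin{equation}\label{e:interval}
\text{every slice $(\B_2)^i_y$ is an interval of length at most $4\Lambda$.}
\end{equation}

The next lemma is a case of the nonlinear Loomis--Whitney inequality \cite{BCW}. We include a proof, based on the method of refinements of Christ \cite{Christ}.

\begin{lemma}\label{l:LW}
In the normalized setting, with $r_0$ small, let $i_1,\dots,i_n$ be such that $|\det(X_{i_1}(0),\dots,X_{i_n}(0))|\ge\kappa^n/2$. If $s>0$ and a Borel set $Z\subseteq\B_1$ satisfies $|P_{i_k}(Z)|\le s$ for $k=1,\dots,n$, then $|Z|\le Cs^{n/(n-1)}$.
\end{lemma}

\begin{proof}
We may assume that $i_k=k$ and $|Z|>0$. Let $\alpha:=|Z|/(2n\Lambda^ns)$ and $Z_n:=Z$, and define
\[
Z_{k-1}:=\big\{z\in Z_k:\LL^1\big((Z_k)^k_{P_k(z)}\big)\ge\alpha\big\}\qquad\text{for }k=n,\dots,1\,.
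\]
Fubini's theorem gives $|Z_k\setminus Z_{k-1}|\le\Lambda^n\alpha s$, so there exists $z\in Z_0$. Consider
\[
\Theta(t_1,\dots,t_n):=\Phi^n_{t_n}\circ\dots\circ\Phi^1_{t_1}(z)\qquad\text{on }[-2\Lambda,2\Lambda]^n\,.
\]
For every $z'\in Z_{k-1}$, the times $t\in[-2\Lambda,2\Lambda]$ with $\Phi^k_t(z')\in Z_k$ form a set of measure at least $\alpha$. Hence $|\Theta^{-1}(Z)|\ge\alpha^n$. By Gronwall's lemma, $|\partial_k\Theta-X_k(0)|\le Cr$. For $r_0$ small, $\Theta$ is thus injective with $|\det\nabla\Theta|\ge\kappa^n/4$. We conclude that $|Z|\ge\kappa^n\alpha^n/4$, that is, $|Z|^{n-1}\le Cs^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rigidity}]
We work in the normalized setting, where $|\Sigma|\le\theta^2$. For a measurable function $w$ let
\[
Q(w):=\min\big\{s\ge0:|\{|w|>s\}\cap\B_1|\le\theta|\B_1|\big\}\,.
\]
The map $a\mapsto Q(u-a)$ is $1$-Lipschitz on $\RR$ for the norm of $L^\infty(\B_1)$. It is coercive by \eqref{e:affine}, because $|a|\le Q(u)+Q(u-a)$ on at least half of $\B_1$. Let $a$ be a minimizer and let $m:=Q(u-a)$.

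The derivative of $a\cdot X_i$ along $X_i$ is $a\cdot(\nabla X_i\,X_i)$. By \eqref{e:interval}, the oscillation of $\hat a^i_y$ on $(\B_2)^i_y$ is at most $C_1r\|a\|_{L^\infty(\B_1)}$ for a suitable $C_1$. After subtracting the mean of $\hat a^i_y$ from $g_i(y)$, we see that $u-a$ satisfies \eqref{e:hyp} with $h':=h+C_1r\|a\|_{L^\infty(\B_1)}$ in place of $h$. We have to prove that $m\le h'/\theta$.

Assume the contrary and set $w:=(u-a)/m$. Then, with new functions $g_i$,
\begin{equation}\label{e:w}
\min_{b\in\RR}Q(w-b)=Q(w)=1\,,\qquad|w\cdot X_i-g_i\circ P_i|\le\theta\quad\text{in }\B_2\setminus\Sigma\,.
\end{equation}
For $\varrho\in[1,2]$ and $M,\ell>0$ define
\[
Y_i(\varrho,M,\ell):=\big\{y:\LL^1((\B_\varrho)^i_y)\ge\ell\,,\ |g_i(y)|>\Lambda M+1\big\}\,.
\]
By \eqref{e:w}, we have $|w|>M$ at each point of $\B_\varrho\setminus\Sigma$ that $P_i$ maps into this set. Therefore
\begin{equation}\label{e:Y}
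|Y_i(\varrho,M,\ell)|\le\Lambda^n\ell^{-1}\big(|\{|w|>M\}\cap\B_\varrho|+\theta^2\big)\,.
\end{equation}

\emph{Step 1: a bound on a larger ball.} Set $t_0:=\kappa/(2\Lambda^2)$, $\varrho:=(1+\kappa t_0/2)^{1/2}$, and $M_1:=(\Lambda+2)/\kappa$. We claim that
\begin{equation}\label{e:step1}
|\{|w|>M_1\}\cap\B_\varrho|\le C\theta\,.
\end{equation}
Let $z\in\B_\varrho\setminus(\B_1\cup\Sigma)$ with $|w(z)|>M_1$. By \eqref{e:kappa} there is an index $i$ such that
\[
|w(z)\cdot X_i(z)|\ge\kappa|w(z)|\qquad\text{and}\qquad|z\cdot X_i(z)|\ge\kappa\,.
\]
The first inequality gives $|g_i(P_i(z))|>\Lambda+1$. The second one and \eqref{e:convex} give, for one choice of the sign,
\[
|\Phi^i_{\pm t}(z)|^2\le\varrho^2-2\kappa t+2\Lambda^2t^2<1\qquad\text{for }t\in(t_0/2,t_0)\,.
\]
Thus $P_i(z)\in Y_i(1,1,t_0/2)$. This set has measure at most $C\theta$ by \eqref{e:Y} and $Q(w)=1$. The points $z$ under consideration therefore fill a set of measure at most $C\theta$, and \eqref{e:step1} follows.

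\emph{Step 2: a smaller exceptional set.} Let $M_2:=(\Lambda M_1+2)/\kappa$ and $Z:=\{z\in\B_1\setminus\Sigma:|w(z)|>M_2\}$. We claim that
\begin{equation}\label{e:step2}
|Z|\le C\theta^{n/(n-1)}\,.
\end{equation}
The sets $Y_i:=Y_i(\varrho,M_1,(\varrho-1)/\Lambda)$ have measure at most $C\theta$ by \eqref{e:Y} and \eqref{e:step1}. Fix $z\in Z$. We choose indices $i_1,\dots,i_n$ successively, applying \eqref{e:kappa} at the $k$-th step with $p=w(z)/|w(z)|$ and with $q$ orthogonal to $X_{i_1}(z),\dots,X_{i_{k-1}}(z)$. In this way
\[
|\det(X_{i_1}(z),\dots,X_{i_n}(z))|\ge\kappa^n\,,\qquad|w(z)\cdot X_{i_k}(z)|>\Lambda M_1+2\quad\text{for every }k\,.
\]
For $r_0$ small, the same determinant at $0$ is at least $\kappa^n/2$ in modulus. Each curve through $z$ spends a time at least $(\varrho-1)/\Lambda$ in $\B_\varrho$, so $P_{i_k}(z)\in Y_{i_k}$ for every $k$. Hence $Z$ is covered by at most $N^n$ sets $\B_1\cap\bigcap_kP_{i_k}^{-1}(Y_{i_k})$ to which Lemma~\ref{l:LW} applies with $s=C\theta$. This proves \eqref{e:step2}.

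\emph{Step 3: the linear estimate.} Let $\Sigma':=Z\cup(\Sigma\cap\B_1)$. Since $n/(n-1)\le2$, we have $|\Sigma'|\le C\theta^{n/(n-1)}$. Let $\bar w$ be equal to $w$ in $\B_1\setminus\Sigma'$ and to $0$ in $\Sigma'$, so that $|\bar w|\le M_2$. Let $\bar g_i$ be the truncation of $g_i$ at the levels $\pm\Lambda M_2$, and set $f_i:=\bar w\cdot X_i-\bar g_i\circ P_i$. Then $|f_i|\le\theta$ in $\B_1\setminus\Sigma'$ and $|f_i|\le\Lambda M_2$ in $\Sigma'$, whence $\|f_i\|^2_{L^2(\B_1)}\le C\theta^{n/(n-1)}$.

As $X_i\cdot\D(\bar g_i\circ P_i)=0$, formula \eqref{e:leibniz} gives
\[
E\bar w\,X_i\cdot X_i=X_i\cdot\D f_i-\bar w\cdot(\nabla X_i\,X_i)\,.
\]
By \eqref{e:span}, the operator $\mathcal T(z)A:=\sum_i(AX_i\cdot X_i)\,X_i\otimes X_i$ on $\Ms$ has a uniformly bounded inverse. The fields $A_i:=\mathcal T^{-1}(X_i\otimes X_i)$ are thus bounded in $C^1(\B_1)$, and $E\bar w=\sum_i(E\bar w\,X_i\cdot X_i)A_i$. Since $r\le\theta$, we obtain
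\[
\|E\bar w\|^2_{H^{-1}(\B_1)}\le C\big(\theta^{n/(n-1)}+r^2\big)\le C\theta^{n/(n-1)}\,.
\]
By \eqref{e:korn} and Chebyshev's inequality there is $b\in\RR$ such that
\[
|\{|w-b|>\tfrac12\}\cap\B_1|\le|\Sigma'|+4\|\bar w-b\|^2_{L^2(\B_1)}\le C\theta^{n/(n-1)}\,.
\]
If $\theta_0$ is small, the right-hand side is less than $\theta|\B_1|$. Then $Q(w-b)\le\frac12$, which contradicts \eqref{e:w}.
\end{proof}

\section{Approximation by functions of bounded deformation}\label{s:lusin}

We now glue together the rigid motions given by Proposition~\ref{p:rigidity}.

\begin{theorem}[Lusin-type approximation]\label{t:lusin}
Let $u\colon\Om\to\R^n$ be a measurable function satisfying {\rm(S)}, for instance $u\in GBD_F(\Om)$. For every $\varepsilon>0$ there exist $v\in BD_{loc}(\Om)$ and an open set $W$ such that $\HH^{n-1}_\infty(W)<\varepsilon$ and $u=v$ a.e.\ in $\Om\setminus W$.
\end{theorem}

\begin{proof}
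It is enough to show that every $x_0\in\Om$ is the center of a ball, independent of $\varepsilon$, on which the statement holds. Indeed, one then takes a locally finite smooth partition of unity $(\zeta_l)_{l\ge1}$ subordinate to these balls, local approximations $v_l$ with errors $2^{-l}\varepsilon$, and $v:=\sum_l\zeta_lv_l$.

Assume that $x_0=0$. Let $U$ and $\varphi_1,\dots,\varphi_N$ be given by (S), and let $\theta_0,r_0$ be given by Proposition~\ref{p:rigidity}. We fix $\theta\le\theta_0$ smaller than a dimensional constant, as required in Steps~2 and~3. We work in $\B_\rho$, where $\rho\le\theta r_0$ is chosen in Step~3. The constants $C$ may depend on $\theta$ and on the family, but not on $\rho$, $\varepsilon$, or the parameters $R$ and $\delta$ below.

\emph{Step 1: the good set.} For $R\ge1$ we define two measures, concentrated on $U$, by
\[
\mu(B):=\sum_i\int|\D\hat u^i_y|\big(B^i_y\setminus J^R_{\hat u^i_y}\big)\,\di y\,,\qquad\sigma(B):=\sum_i\int\HH^0\big(B^i_y\cap J^R_{\hat u^i_y}\big)\,\di y\,.
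\]
We have $\mu(U)\le R\sum_i\mu_u^{\varphi_i}(U)<+\infty$. By dominated convergence, $\sigma(U)\to0$ as $R\to+\infty$.

Let $\eta>0$, and suppose that $x\in\B_\rho$ and $r\le\rho$ satisfy
\begin{equation}\label{e:good}
\sigma(\B_{2r}(x))\le\eta r^{n-1}\,.
\end{equation}
Put $h:=\mu(\B_{2r}(x))/(\eta r^{n-1})$. By Chebyshev's inequality, for all $y$ outside a set of measure at most $2\eta r^{n-1}$ the slice $\hat u^i_y$ has variation at most $h$ in $(\B_{2r}(x))^i_y$. This set is an interval by \eqref{e:interval}. Taking for $g_i(y)$ the mean of the slice on it, we obtain \eqref{e:hyp} with $|\Sigma|\le C\eta r^n$. We fix $\eta$ so that $C\eta\le\theta^2$. Proposition~\ref{p:rigidity} then provides $a\in\RR$ such that
\begin{equation}\label{e:local}
|\{|u-a|>d\}\cap\B_r(x)|\le\theta|\B_r(x)|\,,\qquad d:=C\big(r^{1-n}\mu(\B_{2r}(x))+r\|a\|_{L^\infty(\B_r(x))}\big)\,.
\end{equation}

Define the relatively closed set
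\[
K:=\{x\in\B_\rho:\sigma(\B_{13s}(x))\le\eta s^{n-1}\text{ for every }s>0\}\,.
\]
The $5r$-covering lemma gives $\HH^{n-1}_\infty(\B_\rho\setminus K)\le65^{n-1}\sigma(U)/\eta$. We fix $R$ so large that this number is less than $\varepsilon$ and $K\ne\emptyset$. We take for $W$ a union of open balls which covers $\B_\rho\setminus K$ and has content less than $\varepsilon$.

\emph{Step 2: construction of the approximations.} For $0<\delta<\rho$ and $x\in\B_\rho$ let
\[
r(x):=\tfrac1{10}\max\{\delta,\operatorname{dist}(x,K)\}\,.
\]
This function is $\frac1{10}$-Lipschitz and at most $\rho/5$. The ball $\B_{2r(x)}(x)$ lies in a ball of radius $13r(x)$ centered in $K$, so \eqref{e:good} holds with $r=r(x)$.

Choose a maximal family of points $x_k\in\B_\rho$ such that the balls $\B_{r_k/10}(x_k)$ are disjoint, where $r_k:=r(x_k)$. The family is finite. Write $\B^k:=\B_{r_k}(x_k)$, and denote by $c\B^k$ the concentric ball of radius $cr_k$. By maximality and the Lipschitz bound, the balls $\frac14\B^k$ cover $\B_\rho$. If $2\B^k$ meets $2\B^l$, then $r_k\le\frac32r_l$. Hence each $2\B^k$ meets at most $C(n)$ of the balls $2\B^l$, and $\sum_k|\B^k|\le C(n)|\B_\rho|$. Let $(\psi_k)$ be a smooth partition of unity on $\B_\rho$ with $\psi_k=0$ outside $\frac12\B^k$ and $|\nabla\psi_k|\le C/r_k$. Let $a_k$ and $d_k$ be given by \eqref{e:local} on $\B^k$, and set
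\[
\Sigma_k:=\{|u-a_k|>d_k\}\cap\B^k\,,\qquad v_\delta:=\sum_k\psi_ka_k\,,\qquad T:=\sum_kr_k^{n-1}d_k<+\infty\,.
\]

We write $l\sim k$ if $\frac12\B^k$ meets $\frac12\B^l$. In this case $\B^k\cap\B^l$ contains a ball of radius $r_k/3$. If $\theta$ is smaller than a dimensional constant, $\Sigma_k\cup\Sigma_l$ covers at most half of this ball, and \eqref{e:affine} gives $\|a_k-a_l\|_{L^\infty(\B^k)}\le C(d_k+d_l)$. On $\B_\rho\cap\frac12\B^k$ we have $v_\delta-a_k=\sum_{l\sim k}\psi_l(a_l-a_k)$ and $Ev_\delta=\sum_{l\sim k}\nabla\psi_l\odot(a_l-a_k)$. Therefore
\begin{equation}\label{e:glue}
|v_\delta-a_k|+r_k|Ev_\delta|\le C\sum_{l\sim k}d_l\quad\text{in }\B_\rho\cap\tfrac12\B^k\,,\qquad\int_{\B_\rho}|Ev_\delta|\,\di x\le CT\,.
\end{equation}

\emph{Step 3: a bound independent of $\delta$.} Since $|\B_\rho\cap\frac12\B^k|\ge c(n)r_k^n$, estimates \eqref{e:affine} and \eqref{e:glue} yield
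\[
\sum_kr_k^n\|a_k\|_{L^\infty(\B^k)}\le C\|v_\delta\|_{L^1(\B_\rho)}+C\rho T\,.
\]
By the definition of $d_k$ it follows that
\begin{equation}\label{e:T}
T\le C\big(\mu(U)+\|v_\delta\|_{L^1(\B_\rho)}+\rho T\big)\,.
\end{equation}
By (B.1) and \eqref{e:glue} there is $b\in\RR$ with $\|v_\delta-b\|_{L^1(\B_\rho)}\le C\rho T$. To estimate $b$, choose $M=M(u,\rho)$ such that $|\{|u|>M\}\cap\B_\rho|\le\frac14|\B_\rho|$. If $\theta$ is smaller than a dimensional constant, then $\sum_k|\Sigma_k|\le\frac14|\B_\rho|$. On the set $\{|u|\le M\}\cap\B_\rho\setminus\bigcup_k\Sigma_k$, which fills at least half of $\B_\rho$, we have $|v_\delta|\le M+\sum_k\psi_kd_k$. The integral of $|b|$ on this set is thus at most $C(M\rho^n+\rho T)$. By \eqref{e:affine} the same bound holds for $\|b\|_{L^1(\B_\rho)}$, and hence for $\|v_\delta\|_{L^1(\B_\rho)}$. Inserting it in \eqref{e:T} we get
\[
T\le C_2\big(\mu(U)+M\rho^n+\rho T\big)\,,
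\]
with $C_2$ independent of $\rho$, $R$, and $\delta$. We choose $\rho\le\theta r_0$ such that $C_2\rho\le\frac12$. Then $T$ is bounded independently of $\delta$, and $(v_\delta)$ is bounded in $BD(\B_\rho)$. Along a sequence $\delta\to0$, it converges in $L^1$ and a.e.\ to some $v\in BD(\B_\rho)$.

\emph{Step 4: identification of the limit.} At a.e.\ $x\in K$ the function $u$ is approximately continuous and $\mu(\B_s(x))=o(s^{n-1})$. Fix such a point, and consider the indices $k$ with $x\in\frac12\B^k$. As $r(x)=\delta/10$, the radius $r_k$ is comparable to $\delta$ and $2\B^k\subseteq\B_\delta(x)$. Hence, as $\delta\to0$, we have $|a_k-u(x)|\le d_k+o(1)$ on at least half of $\B^k$. By \eqref{e:affine} and \eqref{e:local},
\[
\|a_k-u(x)\|_{L^\infty(\B^k)}\le Cd_k+o(1)\le C\delta\|a_k\|_{L^\infty(\B^k)}+o(1)\,,
\]
uniformly in $k$. This forces the left-hand side to tend to $0$, so that $v_\delta(x)\to u(x)$. We conclude that $v=u$ a.e.\ in $K\supseteq\B_\rho\setminus W$.
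\end{proof}

To compare approximate limits we need the following form of the theorem.

\begin{corollary}\label{c:exhaust}
If $u$ satisfies {\rm(S)}, there exist $v_k\in BD_{loc}(\Om)$ such that the Borel sets $G_k$ of points of $\Om$ at which $\{u=v_k\}$ has density $1$ satisfy $\HH^{n-1}_\infty(\Om\setminus G_k)\to0$.
\end{corollary}

\begin{proof}
Let $v$ and $W$ be as in Theorem~\ref{t:lusin}. We may assume that $W=\bigcup_l\B_{s_l}(z_l)$ with $\sum_ls_l^{n-1}<\varepsilon$. Set $W':=\bigcup_l\B_{2s_l}(z_l)$ and $\pi:=\sum_ls_l^{n-1}\delta_{z_l}$. If $x\notin W'$ and $\B_r(x)$ meets $\B_{s_l}(z_l)$, then $s_l<r$ and $z_l\in\B_{2r}(x)$. Thus $|W\cap\B_r(x)|\le Cr\,\pi(\B_{2r}(x))$. Since $\pi(\R^n\setminus W')=0$, we have $\pi(\B_{2r}(x))=o(r^{n-1})$ for $\HH^{n-1}$-a.e.\ $x\notin W'$, by \cite[Theorem~2.56]{AFP}. Hence $\{u=v\}$ has density $1$ at every point of $\Om$ outside a set of content at most $2^{n-1}\varepsilon$.
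\end{proof}

\section{Structure properties of $GBD_F(\Om)$ and $GBD(\M)$}\label{s:structure}

In Section~\ref{s:fine} we describe the slices of any function satisfying (S). We specialize the result to $GBD_F(\Om)$ in Section~\ref{s:char} and to manifolds in Section~\ref{s:M}.

\subsection{Approximate differentiability and one-dimensional slices}\label{s:fine}

\begin{theorem}[Structure theorem]\label{t:structure}
Let $u\colon\Om\to\R^n$ be a measurable function satisfying {\rm(S)}, for instance $u\in GBD_F(\Om)$. Then the following facts hold.
\begin{itemize}
\item[(i)] The function $u$ is approximately differentiable a.e.\ in $\Om$. We denote by $\tilde e(u)$ the symmetric part of its approximate gradient. Moreover, $\nu_u$ is $\HH^{n-1}$-a.e.\ normal to $J_u$.
\item[(ii)] For every parametrization $\varphi$ of an open set $U\subseteq\Om$ and for a.e.\ $y$, we have $\hat u_y\in BV_{loc}(U_y)$ and
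\begin{align}
\nabla\hat u_y(t)&=\big(\tilde e(u)X\cdot X+u\cdot(\nabla X\,X)\big)(\varphi(y,t))\quad\text{for a.e. }t\in U_y\,,\label{e:ac}\\
J_{\hat u_y}&=(J_{u\cdot X})_y=\{x\in J_u\cap U:[u](x)\cdot X(x)\ne0\}_y\,,\label{e:jump}\\
\hat u_y(t^\pm)&=(u^\pm\cdot X)(\varphi(y,t))\quad\text{for every }t\in(J_u)_y\,.\label{e:traces}
\end{align}
At the points in \eqref{e:traces} we have $\nu_u\cdot X\neq0$, and we orient $\nu_u$ so that $\nu_u\cdot X>0$.
\item[(iii)] There is a unique $\Ms$-valued Radon measure $E^cu$ on $\Om$ such that, for every $\varphi$ as in {\rm(ii)} and every Borel set $B\Subset U$,
\begin{equation}\label{e:cantor}
\begin{split}
\int_{\R^{n-1}}\D^c\hat u_y(B_y)\,\di y&=\int_B\jj\,\di(E^cu\,X\cdot X)\,,\\
\int_{\R^{n-1}}|\D^c\hat u_y|(B_y)\,\di y&=\int_B\jj\,\di|E^cu\,X\cdot X|\,.
\end{split}
\end{equation}
\item[(iv)] The measure $|E^cu|$ is singular with respect to $\LL^n$. It vanishes on $S_u$ and on all sets of $\sigma$-finite $\HH^{n-1}$ measure. At $|E^cu|$-a.e.\ point the polar of $E^cu$ has the form $p\odot q$.
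\end{itemize}
\end{theorem}

The proof requires two lemmas. The first one allows us to slice $BD$ functions along curves. Its part (a) is a variant of the results on directional traces in \cite[Section~5]{DM}. In its statement, slices are taken along vertical lines.

\begin{lemma}\label{l:scalar}
Let $V\subseteq\R^{n-1}\times\R$ be open, and let $w\colon V\to\R$ be a Borel function with $w_y:=w(y,\cdot)\in BV_{loc}(V_y)$ for a.e.\ $y$.
\begin{itemize}
\item[(a)] Let $\Gamma\subseteq V$ be a rectifiable Borel set with normal $\nu$, oriented so that $\nu\cdot e_n\ge0$. For a.e.\ $y$ and every $t\in\Gamma_y$ we have $\nu(y,t)\cdot e_n>0$, and $w$ has the approximate limits $w_y(t^\pm)$ at $(y,t)$ on the sides $\pm\nu(y,t)$.
\item[(b)] For a.e.\ $y$ we have $J_{w_y}\subseteq(S_w)_y$.
\end{itemize}
\end{lemma}

\begin{proof}
After changing $w$ on a null set of lines, we may assume that all $w_y$ are in $BV_{loc}$. The functions $(y,t)\mapsto w_y(t^\pm)$ are Borel, being limits of averages. Let $Y\subseteq\R^{n-1}$ be a Borel set and let $g\colon Y\to\R$ be a Borel function with graph in $V$. Put
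\[
w^\pm(y):=w_y(g(y)^\pm)\,,\qquad H^\pm:=\{(y,t)\in V:y\in Y,\ \pm(t-g(y))>0\}\,.
\]
We claim that for a.e.\ $y_0\in Y$ and every $\varepsilon>0$
\begin{equation}\label{e:claim}
H^\pm\cap\{|w-w^\pm(y_0)|>\varepsilon\}\ \text{ has density $0$ at }(y_0,g(y_0))\,.
\end{equation}
By the theorems of Lusin and Egorov, almost all of $Y$ is covered by countably many compact sets $Y'\subseteq Y$ on which $g$ and $w^\pm$ are continuous and
\[
\operatorname*{ess\,sup}_{0<\pm(t-g(y))<s}|w(y,t)-w^\pm(y)|\to0\qquad\text{uniformly in $y$ as }s\to0\,.
\]
If $y_0\in Y'$, then near $(y_0,g(y_0))$ the set in \eqref{e:claim} meets $Y'\times\R$ in a null set. So \eqref{e:claim} holds at all density points of $Y'$.

(a) By the area formula, the part of $\Gamma$ where $\nu\cdot e_n=0$ has negligible projection. Up to an $\HH^{n-1}$-null set, the rest is a countable union of subsets of $C^1$ graphs over open sets, on each of which $\nu$ is the normal to the graph. It suffices to apply \eqref{e:claim} to these graphs.

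(b) The Borel set $\{(y,t)\in V\setminus S_w:w_y(t^+)\ne w_y(t^-)\}$ has countable vertical sections. By the Lusin--Novikov theorem \cite[Theorem~18.10]{Kechris}, its projection $Y$ is Borel and it contains the graph of a Borel function $g\colon Y\to\R$. Suppose that $|Y|>0$. For $y_0\in Y$, the approximate limit of $w$ at $(y_0,g(y_0))$ differs from at least one of $w^\pm(y_0)$. By \eqref{e:claim}, for a.e.\ $y_0\in Y$ one of the sets $H^\pm$ has density $0$ at that point. Up to a reflection in $t$, this is true of $H^-$ for all $y_0$ in a Borel set $Y_*\subseteq Y$ with $0<|Y_*|<+\infty$.

Let $y_0\in Y_*$, let $r$ be small, and let $y\in Y_*$ satisfy $|y-y_0|<r$ and $g(y)\ge g(y_0)$. Then $\{y\}\times(g(y_0)-r,g(y_0))\subseteq H^-$. Such points $y$ therefore form a set of measure $o(r^{n-1})$. By symmetry and dominated convergence,
\[
\int_{Y_*}|\{y\in Y_*:|y-y_0|<r\}|\,\di y_0\le2\int_{Y_*}|\{y\in Y_*:|y-y_0|<r,\ g(y)\ge g(y_0)\}|\,\di y_0=o(r^{n-1})\,.
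\]
This contradicts the Lebesgue density theorem.
\end{proof}

\begin{lemma}\label{l:locality}
Let $v\in BD_{loc}(\Om)$ and let $G$ be the set of points at which $\{v=0\}$ has density $1$. Then $|Ev|(G)=0$.
\end{lemma}

\begin{proof}
Let $x\in G$ and $m(r):=|Ev|(\B_r(x))$. For small $r$ we have $v=0$ on at least half of $\B_r(x)$. By \eqref{e:affine}, the rigid motion in (B.1) then has norm at most $Cm(r)$ in $L^{n/(n-1)}(\B_r(x))$, and so does $v$. H\"older's inequality gives $\|v\|_{L^1(\B_r(x))}\le o(r)\,m(r)$. If $\psi_r$ is a cut-off function between $\B_{r/2}(x)$ and $\B_r(x)$ with $|\nabla\psi_r|\le C/r$, an integration by parts shows that $|\int\psi_r\,\di Ev|\le o(1)\,m(r)$.

Suppose in addition that $x$ is a Lebesgue point of the polar of $Ev$ with respect to $|Ev|$, with value of norm $1$. Then $m(r/2)\le o(1)\,m(r)$, and by iteration $m(r)=o(r^n)$. Since $\liminf_{r\to0}r^{-n}|Ev|(\B_r(x))>0$ for $|Ev|$-a.e.\ $x$, the lemma follows.
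\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
\emph{Step 1: slices of $BD$ functions.} Let $v\in BD_{loc}(\Om)$ and let $\varphi\colon V\to U$ be a parametrization. We show that $v$ satisfies \eqref{e:ac}, that it satisfies \eqref{e:cantor} with $E^cv$ as in (B.2), and that
\begin{equation}\label{e:incl}
J_{\hat v_y}\subseteq(J_v)_y\qquad\text{for a.e. }y\,.
\end{equation}
Set $w:=(v\cdot X)\circ\varphi$. By \eqref{e:leibniz} and a change of variables, $\D_tw$ is a Radon measure on $V$ with
\begin{equation}\label{e:push}
\varphi_\sharp(\D_tw)=\jj\,\big(Ev\,X\cdot X+v\cdot(\nabla X\,X)\,\LL^n\big)\,.
\end{equation}
Consequently (see \cite[Section~3.11]{AFP}) $w_y=\hat v_y$ is in $BV_{loc}$ for a.e.\ $y$, and $\D_tw$ and $|\D_tw|$ are obtained by integrating $\D w_y$ and $|\D w_y|$ in $y$. Let $S\subseteq U$ be a Lebesgue negligible Borel set carrying the singular part of $Ev$ in $U$. For a.e.\ $y$ the set $S_y$ is negligible. By \eqref{e:push} and the uniqueness of the disintegration, $\D w_y\restr(U\setminus S)_y$ is absolutely continuous, with the density in \eqref{e:ac}. This proves \eqref{e:ac} and shows that the singular part of $\D w_y$ is $\D w_y\restr S_y$.

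By (B.3) and \eqref{e:push}, we have $|\D w_y|((S_v\setminus J_v)_y)=0$ for a.e.\ $y$. On the other hand $\varphi(S_w)\subseteq S_v$, so Lemma~\ref{l:scalar}(b) gives $J_{w_y}\subseteq(S_v)_y$. Together these facts prove \eqref{e:incl}. Finally, $(J_v)_y$ is countable for a.e.\ $y$ by \eqref{e:area}. Hence $\D^cw_y=\D w_y\restr(S\setminus J_v)_y$, and \eqref{e:cantor} follows by restricting \eqref{e:push} to $S\setminus J_v$.

\emph{Step 2: proof of {\rm(i)} and {\rm(ii)}.} Let $v_k$ and $G_k$ be given by Corollary~\ref{c:exhaust}. The sets $G_k$ cover $\HH^{n-1}$-almost all of $\Om$, and $u=v_k$ a.e.\ in $G_k$. At each point of $G_k$ the functions $u$ and $v_k$ have the same approximate limits, one-sided approximate limits, and approximate gradients, whenever these exist for either function. Thus (i) follows from (B.2).

Fix $\varphi$, and cover $\Om\setminus G_k$ with open sets $W_k$ such that $\HH^{n-1}_\infty(W_k)\to0$. Since $P$ is Lipschitz, the measure of the open set $P(U\cap W_k)$ tends to $0$. The sets $Y_k:=\R^{n-1}\setminus P(U\cap W_k)$ therefore cover $\R^{n-1}$ up to a null set $Y_\infty$, and $P^{-1}(Y_k)\subseteq G_k$. For a.e.\ $y\in Y_k$ we have
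\begin{equation}\label{e:same}
\hat u_y=\hat v_{k,y}\quad\text{a.e. in }U_y\,,\qquad(J_u)_y=(J_{v_k})_y\,.
\end{equation}
By Step~1, for a.e.\ $y$ the slice $\hat u_y$ is in $BV_{loc}(U_y)$, it satisfies \eqref{e:ac}, and $J_{\hat u_y}\subseteq(J_u)_y$. We now apply Lemma~\ref{l:scalar}(a) to $(u\cdot X)\circ\varphi$. With $\Gamma=\varphi^{-1}(J_u)$ we get \eqref{e:traces}, and with $\Gamma=\varphi^{-1}(J_{u\cdot X})$ we get the first inclusion in
\[
(J_{u\cdot X})_y\subseteq J_{\hat u_y}\subseteq\{x\in J_u\cap U:[u](x)\cdot X(x)\ne0\}_y\subseteq(J_{u\cdot X})_y\,.
\]
The second inclusion follows from $J_{\hat u_y}\subseteq(J_u)_y$ and \eqref{e:traces}, and the third one from the continuity of $X$. This proves \eqref{e:jump}.

\emph{Step 3: proof of {\rm(iii)} and {\rm(iv)}.} By Lemma~\ref{l:locality} applied to $v_k-v_l$, the measures $E^cv_k$ and $E^cv_l$ agree on $G_k\cap G_l$. Hence there are a positive Borel measure $m$, concentrated on $\bigcup_kG_k$, and a Borel field $A$ of symmetric matrices of norm $1$, such that $A\,m\restr G_k=E^cv_k\restr G_k$ for every $k$. We claim that
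\begin{equation}\label{e:m}
\int_{\R^{n-1}}|\D^c\hat u_y|(B_y)\,\di y=\int_B\jj\,|AX\cdot X|\,\di m\qquad\text{for every Borel set }B\subseteq U\,.
\end{equation}
For $B\subseteq P^{-1}(Y_k)$ this follows from Step~1 and \eqref{e:same}. For $B\subseteq P^{-1}(Y_\infty)$ the left-hand side vanishes, and so does the right-hand side, by Step~1 applied to each $v_k$ on $B\cap G_k$. The general case follows by countable additivity.

Applying \eqref{e:m} to the spanning families in (S) and using \eqref{e:span}, we find that $m$ is locally finite. We define $E^cu:=A\,m$. The second identity in \eqref{e:cantor} is \eqref{e:m}, and the first one follows from the same decomposition of $B$. Uniqueness is obtained by testing \eqref{e:cantor} with constant fields $X$. Finally, $S_u\cap G_k=S_{v_k}\cap G_k$, so (iv) follows from (B.2)--(B.4) on each $G_k$.
\end{proof}

\subsection{Characterization of $GBD_F(\Om)$}\label{s:char}
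For $u$ satisfying (S), the curvilinear approximate symmetric gradient $e(u)\colon\Om\to\Ms$ is given by
\[
e(u)(x)\zeta\cdot\zeta:=\tilde e(u)(x)\zeta\cdot\zeta+u(x)\cdot F(x,\zeta)\qquad\text{for }\zeta\in\R^n\,.
\]
The sign is the one for which $e(u)_{ik}=\tilde e(u)_{ik}-\sum_\ell\Gamma^\ell_{ik}u_\ell$ in the Riemannian case. We also set
\[
\beta(z,\nu):=\max_{\xi\in\Sn}(|z\cdot\xi|\wedge1)|\nu\cdot\xi|\,,\qquad\lambda_u:=|e(u)|\LL^n+|E^cu|+\beta([u],\nu_u)\,\HH^{n-1}\restr J_u\,.
\]
Taking for $\xi$ a bisector of $z$ and $\pm\nu$, one sees that $\frac12(|z|\wedge1)\le\beta(z,\nu)\le|z|\wedge1$.

\begin{theorem}\label{t:char}
Let $F\in C^\infty(\Om\times\R^n;\R^n)$ be quadratic in the second variable and let $u\colon\Om\to\R^n$ be measurable.
\begin{itemize}
\item[(i)] We have $u\in GBD_F(\Om)$ if and only if $u$ satisfies {\rm(S)} and $\lambda_u(\Om)<+\infty$. In this case $\lambda_u$ is the least measure for which \eqref{e:GBD} holds.
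\item[(ii)] If $u\in GBD_F(\Om)$, then for every curvilinear projection we have \eqref{e:jump}--\eqref{e:cantor} and
\begin{equation}\label{e:acF}
\nabla\hat u_y(t)=(e(u)X\cdot X)(\varphi(y,t))\qquad\text{for a.e. $y$ and a.e. }t\in U_y\,.
\end{equation}
\item[(iii)] Let $\varphi_1,\dots,\varphi_N$ be a uniformly spanning family of curvilinear projections on $\Om$. Then $u\in GBD_F(\Om)$ if and only if $\mu^{\varphi_i}_u(\Om)<+\infty$ for $i=1,\dots,N$.
\end{itemize}
\end{theorem}

\begin{proof}
Each of the conditions in the statement implies (S), which we therefore assume. For a curvilinear projection we have $\nabla X\,X=F(\cdot,X)$, so \eqref{e:ac} becomes \eqref{e:acF}. This proves (ii).

By Theorem~\ref{t:structure} and \eqref{e:area}, every curvilinear projection satisfies
\[
\mu^\varphi_u=\jj\,\Big(|e(u)X\cdot X|\LL^n+|E^cu\,X\cdot X|+(|[u]\cdot X|\wedge1)|\nu_u\cdot X|\,\HH^{n-1}\restr J_u\Big)\,.
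\]
The measure $\lambda_u$ is $\sigma$-finite and its three terms are mutually singular. Outside $J_u$ let $f(x,\zeta):=|A(x)\zeta\cdot\zeta|$, where $A$ equals $e(u)/|e(u)|$ for the first term and the polar of $E^cu$ for the second. On $J_u$ let $f(x,\zeta):=(|[u]\cdot\zeta|\wedge1)|\nu_u\cdot\zeta|/\beta([u],\nu_u)$. Then $f$ is continuous in $\zeta$, and
\begin{equation}\label{e:f}
\mu^\varphi_u=\jj\,f(\cdot,X)\,\lambda_u\,,\qquad\max_{\xi\in\Sn}f(x,\xi)=1\,,\qquad f(x,\zeta)\le|\zeta|(1\vee|\zeta|)\,,
\end{equation}
the last two relations holding for $\lambda_u$-a.e.\ $x$. By \eqref{e:f} and \eqref{e:area}, inequality \eqref{e:GBD} holds with $\lambda=\lambda_u$.

Conversely, let $\lambda$ be a bounded measure satisfying \eqref{e:GBD}, and let $\ell$ be the density of its absolutely continuous part with respect to $\lambda_u$. Fix $\varepsilon\in(0,1)$. For each projection as in \eqref{e:standard} we have
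\[
(1-\varepsilon)f(x,X(x))\le(1+\varepsilon)^{n+1}\ell(x)\qquad\text{for $\lambda_u$-a.e. }x\in U\,.
\]
The open sets $\{(x,\xi):x\in U,\ |X(x)-\xi|<\varepsilon\}$ associated with these projections cover $\Om\times\Sn$, so countably many of them suffice. Letting $\varepsilon\to0$ along a sequence and using \eqref{e:f}, we get $\ell\ge1$ $\lambda_u$-a.e. Hence $\lambda\ge\lambda_u$, and (i) is proved.

In (iii) only the sufficiency needs a proof. By \eqref{e:span} and \eqref{e:kappa} we have $\max_if(x,X_i(x))\ge\min\{C_0^{-1},\kappa^2\}$ for $\lambda_u$-a.e.\ $x$. The densities $\jj_i$ are bounded away from $0$, so \eqref{e:f} gives $\lambda_u\le C\sum_i\mu_u^{\varphi_i}$. We conclude by (i).
\end{proof}

\begin{remark}
Consider a family of curvilinear projections in the sense of \cite{AT2}, with velocity fields $X_\xi$, $\xi\in\Sn$. By definition, $\xi\mapsto X_\xi(x)/|X_\xi(x)|$ is a diffeomorphism of $\Sn$. Fubini's theorem then shows that, for a.e.\ $\xi$, we have $[u]\cdot X_\xi\ne0$ at $\HH^{n-1}$-a.e.\ point of $J_u$. For such $\xi$, \eqref{e:jump} reads $J_{\hat u_y}=(J_u)_y$. Thus all the conclusions of \cite[Theorem~6.6]{AT2} hold without Rigid Interpolation. By \eqref{e:acF}, the slicing identity of \cite[Theorem~6.9]{AT2} holds for every $\xi$.
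\end{remark}

\begin{remark}[Sharpness of the spanning condition]\label{r:sharp}
Let $F=0$. By Theorem~\ref{t:char}(iii), we have $GBD_F(\Om)=GBD(\Om)$, and this space is characterized by slicing in any directions $\xi_1,\dots,\xi_N$ such that the matrices $\xi_i\otimes\xi_i$ span $\Ms$. No other finite set of directions has this property.

Indeed, suppose that these matrices do not span. By Ornstein's non-inequality (\cite{Orn}; see \cite{KK} for systems), $\|Ev\|_{L^1}$ is not bounded by a multiple of $\sum_i\|Ev\,\xi_i\cdot\xi_i\|_{L^1}$ on $C_c^\infty(\R^n;\R^n)$. After rescaling we find smooth maps $v_k$, compactly supported in disjoint balls of $\Om$, with $\|Ev_k\|_{L^1}=1$ and $\sum_i\|Ev_k\,\xi_i\cdot\xi_i\|_{L^1}\le2^{-k}$. The slices of $u:=\sum_kv_k$ in the directions $\xi_i$ have integrable variation. However $\tilde e(u)\notin L^1$, so $u\notin GBD(\Om)$.
\end{remark}

\subsection{The structure of $GBD(\M)$}\label{s:M}
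Let $(\M,g)$ be an $n$-dimensional Riemannian manifold. Parametrizations of open subsets of $\M$ are defined as in Section~\ref{s:space}, and curvilinear projections are those whose curves are geodesics. Norms, Lipschitz constants, Hausdorff measures, and the Jacobian $\jj$ of $\varphi^{-1}$ now refer to $g$. The slices of a measurable one-form $\omega$ are $\hat\omega_y:=\langle\omega,X\rangle(\varphi(y,\cdot))$, and $GBD(\M)$ is defined by \eqref{e:GBD}, following \cite[Section~3]{AT2}.

\begin{theorem}\label{t:M}
Let $\omega\in GBD(\M)$. Then its components in any chart are approximately differentiable a.e. There exist a unique integrable field $e(\omega)$ and a unique bounded measure $E^c\omega$, both with values in the symmetric covariant $2$-tensors, such that for every curvilinear projection and for a.e.\ $y$
\[
\nabla\hat\omega_y=e(\omega)(X,X)\circ\varphi(y,\cdot)\,,\qquad J_{\hat\omega_y}=\{p\in J_\omega\cap U:\langle[\omega],X\rangle_p\ne0\}_y\,,
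\]
and \eqref{e:traces}, \eqref{e:cantor} hold with $\langle\omega^\pm,X\rangle$ and $E^c\omega(X,X)$ on the right-hand sides. The measure $E^c\omega$ has the properties in Theorem~\ref{t:structure}{\rm(iv)}. The least admissible measure in the definition of $GBD(\M)$ is
\[
\lambda_\omega:=|e(\omega)|\HH^n+|E^c\omega|+\beta([\omega],\nu_\omega)\,\HH^{n-1}\restr J_\omega\,.
\]
\end{theorem}

\begin{proof}
In a chart, let $u$ be the vector of the components of $\omega$ and let $F$ be given by the Christoffel symbols. The slices of $u$ and of $\omega$ coincide, so $u$ satisfies (S). Hence Theorem~\ref{t:structure} and \eqref{e:acF} apply to $u$. The jump sets and the traces of $u$ and $\omega$ correspond under the chart. We set
\[
e(\omega):=\sum_{i,k}e(u)_{ik}\,\di x^i\otimes\di x^k\,,\qquad E^c\omega:=\sqrt{\det g}\,\sum_{i,k}(E^cu)_{ik}\,\di x^i\otimes\di x^k\,.
\]
The Riemannian density $\jj$ is the Euclidean one divided by $\sqrt{\det g}$. Therefore the slicing formulas and the properties in Theorem~\ref{t:structure}(iv) hold in the chart. Applied to a local spanning family of geodesic foliations, the formulas determine $e(\omega)$ and $E^c\omega$. These objects are thus independent of the chart, and the formulas extend to every curvilinear projection by a countable covering.

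Besides the slicing formulas, the proof of Theorem~\ref{t:char}(i) uses only \eqref{e:area} and the existence of projections satisfying \eqref{e:standard}. The former holds on $\M$ by the area formula. The latter are obtained in normal coordinates centered at the given point. The same proof, with $\Om\times\Sn$ replaced by the unit tangent bundle, shows that $\lambda_\omega$ is the least admissible measure. In particular, $e(\omega)$ is integrable and $E^c\omega$ is bounded.
\end{proof}

\end{document}
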